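\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\pd}{\partial}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}

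\begin{document}

\title{Universal Euler Characteristics of $\Mbar_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $g$ and $n$, every finite group $G$ and every representation $T$ of $G$, we give a formula for the Euler characteristic of the locus in $\Mbar_{g,n}$ of curves with automorphism group $G$ and deformation space $T$. The orbifold Euler characteristic computed by Wang and Zhou is one linear combination of these integers. We extend their Gaussian integral of the Barnes $G$-function, their two recursions and their open-closed duality to curves with a group action. As special cases we obtain the stringy Euler characteristics of $\cM_{g,n}$ and $\Mbar_{g,n}$ in every genus, and the Morava $K$-theory Euler characteristics of the mapping class groups at every prime and height. We also find the exact $2$-adic valuation of $\chi(\Mbar_{g,n})$, which shows that this number is never zero.
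\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Euler characteristics of $\Mbar_{g,n}$}

An orbifold has many Euler characteristics. Let $\cX$ be a smooth separated Deligne--Mumford stack of finite type over $\bC$, with coarse space $X$. For a finite group $G$ and a representation $T$, let $X(G,T)\subset X$ be the set of points $x$ with $(\Aut x,T_x\cX)\cong(G,T)$. Write $e$ for the ordinary Euler characteristic, and put
\[
\chi^{\rm iso}(\cX):=\sum_{[G,T]}e\bigl(X(G,T)\bigr)\,[G,T],
\]
a formal sum of isomorphism classes of pairs. Forgetting $T$ gives the universal Euler characteristic of Gusein-Zade, Luengo and Melle-Hern\'andez \cite{glm}, through which every additive topological invariant of orbifolds factors.

Call a group $\Pi$ \emph{small} if it has finitely many subgroups of each finite index. Finitely generated groups and the groups $\bZ^a\times\bZ_p^b$ are small. Each small group gives a specialization of $\chi^{\rm iso}$ (see \cite{bf,ta}):
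\[
\chi_\Pi(\cX):=\sum_{[G,T]}e\bigl(X(G,T)\bigr)\,\frac{|\Hom(\Pi,G)|}{|G|}.
\]
For $\Pi=1$ this is the orbifold Euler characteristic $\chi(\cX)$, and for $\Pi=\bZ$ it is $e(X)$. For $\Pi=\bZ^2$ it is the stringy Euler characteristic, the Euler characteristic of the inertia stack's coarse space, whose cohomology underlies Chen--Ruan cohomology.

Let us recall what is known for moduli of curves. Throughout, $2g-2+n>0$. Harer and Zagier \cite{hz} proved
\begin{equation}\label{eq-hz}
\chi(\cM_{g,n})=(-1)^n\frac{(2g-1)B_{2g}}{(2g)!}(2g+n-3)!.
\end{equation}
Bini and Harer \cite{bh} expressed $\chi(\Mbar_{g,n})$ as a graph sum and as a formal integral, and Do and Norbury \cite{dn} found a recursion in $n$. Wang and Zhou \cite{wz} gave a quadratic and a linear recursion which determine all $\chi(\Mbar_{g,n})$, and rewrote the integral in terms of the Barnes $G$-function. The case $\Pi=\bZ$, including its $S_n$-equivariant form, is treated in \cite{hz,gk,bh,go,di}.

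Less is known for other groups. Pagani \cite{pa} computed the Chen--Ruan cohomology groups in genus two, and Pagani and Tommasi \cite{pt} those of $\cM_3$. In \cite{pa} the extension to all genera is made conditional on a stratification by automorphism groups, which is described there as very hard. L\"uck, Patchkoria and Schwede \cite{lps} computed the Morava $K$-theory Euler characteristics of the mapping class group in genus $(p-1)/2$. Heuts and Patchkoria \cite{hp} proved chromatic Harer--Zagier formulas at all heights for surfaces with one marked point, where the finite subgroups are cyclic. For closed surfaces they treat height one, and one special genus for each prime $p\geq5$.

In this paper we compute $\chi^{\rm iso}$ for $\cM_{g,n}$, for $\Mbar_{g,n}$ and for their quotients by $S_n$, in every genus. No classification of automorphism groups of curves is used.

\subsection{Curves with a group action}

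The method is to count all curves with an action of $\Pi$, allowing the curve to be disconnected and the action to be unfaithful. The count of smooth curves then splits, by the character formula of Frobenius, into copies of the Harer--Zagier series. A splitting of this kind is familiar from the Gromov--Witten theory of $BG$ \cite{jk}. The nodes are created by a heat operator, which for $\Pi=\bZ$ specializes to that of Getzler and Kapranov \cite{gk}. Two M\"obius inversions, in the manner of Hall \cite{ha}, then impose connectedness and prescribe the full automorphism group.

\subsection{Descriptions of the results}

\subsubsection{A Gaussian integral for every group}
Define
\[
V(z,x):=\sum_{2h-2+s>0}\chi(\cM_{h,s})\,z^{2-2h-s}\frac{x^s}{s!}.
\]
By \cite[\S4]{wz}, this is the asymptotic expansion as $z\to\infty$ of
\[
\log\mathsf G(1+z+x)-\Bigl(\frac{(z+x)^2}{2}-\frac1{12}\Bigr)\log z
+\frac{3z^2}{4}+zx-\frac{z+x}{2}\log2\pi-\zeta'(-1),
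\]
where $\mathsf G$ is the Barnes function. We use $V$ only as a formal series.

For a subgroup $K\leq\Pi$ of finite index, let $\Nor(K)$ be its normalizer, let $W_K:=\Nor(K)/K$, and let $i_K$ be the number of elements of order two in $W_K$. Take independent Gaussian variables $x_K$, one for each conjugacy class $[K]$, with
\[
\text{mean }\ i_K+\delta_{K,\Pi}\,y,\qquad\text{variance }\ |W_K|.
\]
For $N\leq\Pi$ of finite index and an irreducible character $\rho\in\Irr W_N$, put
\[
z_{N,\rho}:=\frac{\rho(1)}{|W_N|}z^{[\Pi:N]},\qquad
X_{N,\rho}:=\frac1{|W_N|}\sum_{w\in W_N}\rho(w)
\bigl(z^{[\Pi:\langle N,w\rangle]}+x_{\langle N,w\rangle}\bigr).
\]
Here $\langle N,w\rangle$ is the preimage of $\langle w\rangle$ in $\Nor(N)$. Let $[\,\cdot\,]_+$ keep the terms of positive degree in $z^{-1}$, and define
\begin{equation}\label{eq-Z}
Z_\Pi(z,y):=\mathbb E\prod_{[N]}\ \prod_{\rho\in\Irr W_N}
\exp\bigl[V(z_{N,\rho},\,X_{N,\rho}-z_{N,\rho})\bigr]_+ .
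\end{equation}
Each power of $z^{-1}$ in the product has a polynomial coefficient, and the expectation $\mathbb E$ is taken term by term. We write $\mu$ for the M\"obius function of the poset of subgroups of finite index.

\begin{Theorem}\label{thm-A}
For every small group $\Pi$,
\[
\sum_{2g-2+n>0}\chi_\Pi(\Mbar_{g,n})\,z^{2-2g-n}\frac{y^n}{n!}
=\sum_{\Lambda\leq\Pi}\frac{\mu(\Lambda,\Pi)}{[\Pi:\Lambda]}
\log Z_\Lambda\bigl(z^{[\Pi:\Lambda]},\delta_{\Lambda,\Pi}\,y\bigr),
\]
where $\Lambda$ runs over the subgroups of finite index. The same formula holds for $\cM_{g,n}$ if in \eqref{eq-Z} each $x_K$ is replaced by the constant $\delta_{K,\Pi}\,y$.
\end{Theorem}

For $\Pi=1$ there is a single factor, and this is the integral of \cite{bh,wz}.

\subsubsection{The isotropy strata}
We prove Theorem \ref{thm-A} in a refined form, whose variables record the tangent characters at all points and nodes. For a finite group $G$, certain explicit sums of coefficients of the refined series give rational numbers $b_\cX(G,T)$; see Definition \ref{def-b}. The main result is the following.

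\begin{Theorem}\label{thm-B}
Let $\cX$ be $\cM_{g,n}$, $\Mbar_{g,n}$, $[\cM_{g,n}/S_n]$ or $[\Mbar_{g,n}/S_n]$, and let $d=2g-2+n$. Then
\[
\chi^{\rm iso}(\cX)=\sum_{G}\frac1{|\Aut G|}\sum_T b_\cX(G,T)
\sum_{H\leq G}\mu(H,G)\,|H|\,[H,T|_H],
\]
where $G$ runs over the isomorphism classes of groups of order at most $42^d\,d!$, and $T$ over the isomorphism classes of representations of $G$.
\end{Theorem}

Near a point of $X(G,T)$ the coarse space looks like $T/G$. So the theorem also determines the Euler characteristic of every locus defined by the local analytic type of $X$, such as its singular locus.

\subsubsection{Recursion relations and explicit formulas}
The quadratic recursion, the duality and the linear recursion of \cite{wz} hold for every $\Pi$ (Corollary \ref{cor-quad} and Theorem \ref{thm-lin}). We solve the linear recursion by a single substitution. For abelian $\Pi$ we obtain a finite formula of Harer--Zagier type (Corollary \ref{cor-ab}), which covers the mapping class groups of closed surfaces at all heights.

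\subsubsection{Non-vanishing}
The last result concerns the numbers $\chi(\Mbar_{g,n})$ themselves. They are sums with terms of both signs, so it is not evident that they are nonzero.

\begin{Theorem}\label{thm-C}
We have $\chi(\Mbar_{g,n})\neq0$ for all $g,n$. More precisely,
\[
\ord_2\bigl(4^g\,g!\,\chi(\Mbar_{g,n})\bigr)=
\begin{cases}0,&\text{if $n$ is odd or $(g,n)=(2,0)$},\\
1,&\text{otherwise}.\end{cases}
\]
\end{Theorem}

\subsection{Plan of the paper}
In \S\ref{sec2} we define the refined partition function. We evaluate it in \S\ref{sec3} and deduce Theorem \ref{thm-A}. Theorem \ref{thm-B} is proved in \S\ref{sec4}. The explicit formulas are in \S\ref{sec5}, and Theorem \ref{thm-C} is proved in \S\ref{sec6}.

\section{Preliminaries on Euler Integration and Curves with Group Action}\label{sec2}

In this section we fix the rules of integration and attach a monomial to each curve with a group action.

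\subsection{Euler integration on stacks}

For a constructible function $f$ on a separated Deligne--Mumford stack $\cX$ of finite type, put
\[
\int_\cX f:=\int_X\frac{f(x)}{|\Aut x|}\,de .
\]
This integral is multiplicative on products. For a morphism $\cY\to\cX$ with fibres $\cY_x$ one has
\begin{equation}\label{eq-fub}
\int_\cY f=\int_\cX\Bigl(x\mapsto\int_{\cY_x}f\Bigr).
\end{equation}
Indeed, the fibre over $x$ of the map of coarse spaces is the coarse space of $[\cY_x/\Aut x]$. So \eqref{eq-fub} follows from the Fubini theorem for $e$ and the orbit-stabilizer formula.

Let $\Pi$ be small, and let $\cX^\Pi$ be the stack of pairs $(x,\,\Pi\to\Aut x)$. The orders $|\Aut x|$ are bounded, so all these homomorphisms factor through one finite quotient of $\Pi$. Hence $\cX^\Pi$ is finite over $\cX$, and \eqref{eq-fub} gives
\[
\chi_\Pi(\cX)=\int_{\cX^\Pi}1 .
\]

\subsection{Types of points and nodes}

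A \emph{$\Pi$-curve} is a stable curve $C$ with an unordered set $A$ of marked points, together with an action of $\Pi$ on $(C,A)$. The curve may be disconnected or empty. Let $C^\circ$ be the complement of the marked points and the nodes. The \emph{degree} of $C$ is $-e(C^\circ)$. It equals $2g-2+n$ for a connected curve of genus $g$ with $n$ marked points. The $\Pi$-curves of a given degree form a stack of finite type.

\begin{Definition}
Consider pairs $(O,L)$, where $O$ is a finite $\Pi$-set and $L$ is an equivariant line bundle on $O$ whose stabilizer characters have finite image.
\begin{itemize}
\item[1)] A \emph{point type} $\tau$ is an isomorphism class of pairs $(O_\tau,L_\tau)$ with $O_\tau$ transitive. We put $|\tau|:=|O_\tau|$.
\item[2)] A \emph{node type} $\nu$ is an isomorphism class of triples $(O,L,\iota)$, where $\iota$ is an equivariant involution of the set $O$ without fixed points, and $O/\iota$ is transitive.
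\end{itemize}
\end{Definition}

An orbit of smooth points of $C$, with its tangent lines, has a point type. An orbit of nodes has a node type: $O$ is the set of branches, $L$ consists of their tangent lines, and $\iota$ exchanges the two branches at each node.

A point type is the same as a conjugacy class of pairs $(K,\psi)$, with $K$ of finite index and $\psi$ a character of $K$ of finite order. For $w\in W_N$ we denote by $(N,w)$ the type with
\[
K=\langle N,w\rangle,\qquad \ker\psi=N,\qquad\psi(w)=e^{2\pi i/\ord w}.
\]
It depends only on the conjugacy class of $w$. If $N$ is the pointwise stabilizer of a component of $C$, then all but finitely many points of that component have type $(N,1)$.

\subsection{The refined partition function}

Take variables $z_\tau,y_\tau,\kappa_\nu$. Let $C^\circ_\tau\subset C^\circ$ be the set of points of type $\tau$. Let $n_\tau$ be the number of orbits of marked points of type $\tau$, and $k_\nu$ the number of orbits of nodes of type $\nu$. The \emph{weight} of $C$ is the Laurent monomial
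\[
\wt(C):=\prod_\tau z_\tau^{\,e(C^\circ_\tau/\Pi)}\,y_\tau^{\,n_\tau}\prod_\nu\kappa_\nu^{\,k_\nu}.
\]
Set $\deg z_\tau=-|\tau|$ and $\deg y_\tau=\deg\kappa_\nu=0$. Then $\deg\wt(C)$ is the degree of $C$. We work with series having finitely many monomials in each degree, and $[\,\cdot\,]_+$ denotes the part of positive degree. Define
\[
\mathcal Z_\Pi:=\int_{\{\text{$\Pi$-curves}\}}\wt,\qquad
F_\Pi:=\int_{\{\text{connected $\Pi$-curves}\}}\wt .
\]

Every $\Pi$-curve is uniquely a disjoint union of $\Pi$-curves $C$ with $C/\Pi$ connected. The weight is multiplicative, and $r$ such pieces have $r!$ orderings. By \eqref{eq-fub},
\begin{equation}\label{eq-exp}
\log\mathcal Z_\Pi=\int_{\{C/\Pi\text{ connected}\}}\wt .
\end{equation}

\section{The Partition Function as a Gaussian Integral}\label{sec3}

In this section we compute $\mathcal Z_\Pi$, first for smooth curves and then for all curves, and we extract $F_\Pi$ from it.

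\subsection{Smooth curves and the Barnes $G$-function}

Define a class function $\xi_N$ on $W_N$ by
\[
\xi_N(1):=y_{(N,1)},\qquad \xi_N(w):=y_{(N,w)}+z_{(N,w)}\quad(w\neq1).
\]

\begin{Proposition}\label{prop-open}
We have $\mathcal Z_\Pi|_{\kappa=0}=\exp\Omega_\Pi$, where
\begin{equation}\label{eq-Omega}
\Omega_\Pi:=\sum_{[N]}\sum_{\rho\in\Irr W_N}
\biggl[V\biggl(\frac{\rho(1)}{|W_N|}z_{(N,1)},\
\frac1{|W_N|}\sum_{w\in W_N}\rho(w)\xi_N(w)\biggr)\biggr]_+ .
\end{equation}
Only subgroups of index at most $42d$ contribute in degree $d$.
\end{Proposition}

\begin{proof}
By \eqref{eq-exp} we must integrate over the smooth $\Pi$-curves $C$ with $B:=C/\Pi$ connected. The pointwise stabilizers of the components of $C$ form one conjugacy class $[N]$. Fix $N$, write $W=W_N$, and let $C_N$ be the union of the components with pointwise stabilizer $N$. Then $C_N\to B$ is a branched principal $W$-cover, possibly disconnected, and
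\[
C=\Pi\times_{\Nor(N)}C_N.
\]
These two constructions are mutually inverse, also on isomorphisms.

Let $h$ be the genus of $B$. Let $q_1,\dots,q_s\in B$ be the points which are branch points or images of marked points, in one of their $s!$ orders. Over a given $(B,q_1,\dots,q_s)$, the covers form the groupoid of solutions in $W$ of
\begin{equation}\label{eq-rel}
[a_1,b_1]\cdots[a_h,b_h]\,w_1\cdots w_s=1
\end{equation}
modulo conjugation. The fibre of $C$ over $q_i$ has type $(N,w_i)$. It must be marked if $w_i=1$, and it may be marked or unmarked if $w_i\neq1$. All other points have type $(N,1)$. Summed over the choices of marking, the weight is therefore
\[
z_{(N,1)}^{2-2h-s}\prod_{i=1}^s\xi_N(w_i).
\]
The monomial in which $I$ indexes the unmarked fibres has degree
\begin{equation}\label{eq-deg}
[\Pi:N]\Bigl(2h-2+s-\sum_{i\in I}\frac1{\ord w_i}\Bigr).
\end{equation}
All components of $C^\circ$ are isomorphic, so $C$ is stable exactly when \eqref{eq-deg} is positive. This forces $2h-2+s>0$. The bracket in \eqref{eq-deg} is at least $2h-2+s/2$, and by Hurwitz's inequality it is at least $1/42$ when positive. Thus finitely many $(N,h,s)$ contribute to each degree.

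The formula of Frobenius (see \cite{za}) states that, for any class function $\xi$,
\[
\frac1{|W|}\sum_{\eqref{eq-rel}}\prod_{i=1}^s\xi(w_i)
=\sum_{\rho\in\Irr W}\Bigl(\frac{\rho(1)}{|W|}\Bigr)^{2-2h-s}
\Bigl(\frac1{|W|}\sum_w\rho(w)\xi(w)\Bigr)^s .
\]
Apply \eqref{eq-fub} to the map from the stack of covers to $\cM_{h,s}$. The contribution of $(N,h,s)$ is the part of positive degree of this expression, taken for $\xi=\xi_N$ and multiplied by $z_{(N,1)}^{2-2h-s}\chi(\cM_{h,s})/s!$. Summing gives \eqref{eq-Omega}.
\end{proof}

\subsection{Gluing, quadratic recursion and open-closed duality}

For point types $\sigma,\tau$ define
\[
c_{\sigma\tau}:=\sum_{f}\kappa_{(O_\sigma\sqcup O_\tau,\ L_\sigma\sqcup L_\tau,\ f\sqcup f^{-1})},
\qquad
m_\tau:=\sum_{\iota}\kappa_{(O_\tau,L_\tau,\iota)} .
\]
Here $f$ runs over the equivariant bijections $O_\sigma\to O_\tau$, and $\iota$ over the equivariant permutations of $O_\tau$ of order two. Such an $\iota$ has no fixed point, because $O_\tau$ is transitive. No compatibility with the line bundles is required. Put
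\[
\Delta:=\frac12\sum_{\sigma,\tau}c_{\sigma\tau}\frac{\pd^2}{\pd y_\sigma\pd y_\tau}
+\sum_\tau m_\tau\frac{\pd}{\pd y_\tau}.
\]

\begin{Theorem}\label{thm-closed}
We have $\mathcal Z_\Pi=e^{\Delta}\exp\Omega_\Pi$.
\end{Theorem}

\begin{proof}
Consider the stack of smooth $\Pi$-curves $(\widetilde C,\widetilde A)$ together with an equivariant map $\iota:\widetilde A\to\widetilde A$ such that $\iota^2=1$. Glue $p$ to $\iota p$ when they differ, and keep the fixed points of $\iota$ as marked points. This defines a morphism to the stack of all $\Pi$-curves. It does not change $C^\circ$. It is an equivalence on the groupoids of $\bC$-points, with inverse given by normalization. By \eqref{eq-fub}, $\mathcal Z_\Pi$ is the integral over smooth $\Pi$-curves of the sum over $\iota$ of the weights of the glued curves.

Let the orbits in $\widetilde A$ have types $\tau_1,\dots,\tau_r$. The map $\iota$ exchanges some disjoint pairs of orbits. Summing over the bijections, a pair $\{i,j\}$ contributes $c_{\tau_i\tau_j}$. On each remaining orbit $\iota$ is the identity or has order two, which contributes $y_{\tau_i}+m_{\tau_i}$. By Wick's formula, the sum over all partial pairings is $e^\Delta(y_{\tau_1}\cdots y_{\tau_r})$. The theorem now follows from Proposition \ref{prop-open}.
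\end{proof}

\begin{Corollary}\label{cor-quad}
Let $\cF_k$ be the part of $\log\mathcal Z_\Pi$ which is homogeneous of order $k$ in the $\kappa_\nu$. Then $\cF_0=\Omega_\Pi$, and for $k\geq1$
\[
k\cF_k=\Delta\cF_{k-1}+\frac12\sum_{\sigma,\tau}c_{\sigma\tau}
\sum_{i+j=k-1}\frac{\pd\cF_i}{\pd y_\sigma}\frac{\pd\cF_j}{\pd y_\tau}.
\]
Conversely, the smooth curves are recovered by $\exp\Omega_\Pi=e^{-\Delta}\mathcal Z_\Pi$.
\end{Corollary}

\begin{proof}
Since $\Delta$ is linear in the $\kappa_\nu$, we have $\sum_\nu\kappa_\nu\pd_{\kappa_\nu}\mathcal Z_\Pi=\Delta\mathcal Z_\Pi$. Divide by $\mathcal Z_\Pi$. The last claim is immediate.
\end{proof}

\subsection{Connected curves}

A subgroup $\Lambda\leq\Pi$ of finite index is again small. The operation $\Pi\times_\Lambda(-)$ sends types for $\Lambda$ to types for $\Pi$. It defines a substitution of variables $\Ind_\Lambda^\Pi$, which multiplies degrees by $[\Pi:\Lambda]$.

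\begin{Theorem}\label{thm-conn}
For every small group $\Pi$,
\begin{equation}\label{eq-F}
F_\Pi=\sum_{\Lambda\leq\Pi}\frac{\mu(\Lambda,\Pi)}{[\Pi:\Lambda]}
\Ind_\Lambda^\Pi\log\bigl(e^{\Delta}\exp\Omega_\Lambda\bigr),
\end{equation}
where in each term $\Delta$ is the operator attached to $\Lambda$.
\end{Theorem}

\begin{proof}
To give a $\Pi$-curve with connected quotient and a chosen connected component is to give the stabilizer $\Lambda$ of that component and a connected $\Lambda$-curve. There are $[\Pi:\Lambda]$ components to choose from. By \eqref{eq-fub} and \eqref{eq-exp},
\[
\log\mathcal Z_\Pi=\sum_{\Lambda\leq\Pi}\frac{\Ind_\Lambda^\Pi F_\Lambda}{[\Pi:\Lambda]}.
\]
Applying this to a subgroup $\Lambda'$ and inducing, we get
\[
\frac{\Ind_{\Lambda'}^\Pi\log\mathcal Z_{\Lambda'}}{[\Pi:\Lambda']}
=\sum_{\Lambda\leq\Lambda'}\frac{\Ind_\Lambda^\Pi F_\Lambda}{[\Pi:\Lambda]}.
\]
In degree $d$ only the finitely many subgroups of index at most $d$ occur. M\"obius inversion and Theorem \ref{thm-closed} give \eqref{eq-F}.
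\end{proof}

The series $F_\Pi$ contains the polynomial $F_\Pi(\cX):=\int_{\cX^\Pi}\wt$ for each of the four stacks in Theorem \ref{thm-B}:
\begin{itemize}
\item[1)] For $[\Mbar_{g,n}/S_n]$, take the monomials of degree $2g-2+n$ with $\sum|\tau|n_\tau=n$.
\item[2)] For $\Mbar_{g,n}$, in addition set $y_\tau=0$ for $|\tau|>1$, and multiply by $n!$.
\item[3)] For the two stacks of smooth curves, in addition set all $\kappa_\nu=0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Set $z_\tau=z^{|\tau|}$, $\kappa_\nu=1$, and $y_\tau=y_K$ for $\tau=(K,\psi)$. The automorphism group of the $\Pi$-set $\Pi/K$ is $W_K$, so $\Delta$ becomes
\[
\sum_{[K]}\Bigl(\frac{|W_K|}2\frac{\pd^2}{\pd y_K^2}+i_K\frac{\pd}{\pd y_K}\Bigr).
\]
Thus $e^\Delta$ is the expectation over Gaussian variables of mean $y_K+i_K$ and variance $|W_K|$. Putting $y_K=\delta_{K,\Pi}\,y$ turns $\mathcal Z_\Pi$ into \eqref{eq-Z}. A type induced from a proper subgroup has $|\tau|>1$, so its variable $y_\tau$ becomes zero. The theorem now follows from \eqref{eq-F} and rule 2). For $\cM_{g,n}$, set $\kappa_\nu=0$ instead.
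\end{proof}

\begin{Example}
Let $\Pi=\bZ/2$ and $y=0$. Write $x_1,x_2$ for the variables of the subgroups of index $1,2$. Their means are $0,1$ and their variances are $1,2$. The total exponent in \eqref{eq-Z} begins with
\[
\Bigl(\frac{x_1^3}6-\frac{x_1}6+\frac{x_1x_2}2\Bigr)\frac1z
+\Bigl(-\frac{x_1^4}{24}-\frac{x_1^2}{12}+\frac{x_1^2x_2}4+\frac{x_2^3}{12}
-\frac{x_2^2}8-\frac{x_2}8+\frac3{40}\Bigr)\frac1{z^2}.
\]
Hence $\chi_{\bZ/2}(\Mbar_2)=\frac{49}{72}+\frac15=\frac{317}{360}$. As a check, one can count involutions directly on the seven topological strata of $\Mbar_2$. They contribute $\frac3{40},-\frac16,-\frac1{36},-\frac14,-\frac16,\frac34,\frac23$, with the same sum.
\end{Example}

\section{Euler Characteristics of the Isotropy Strata}\label{sec4}

In this section we show that the weight of a $\Pi$-curve determines the action on its deformation space. We then prove Theorem \ref{thm-B}.

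\subsection{The tangent representation}

For a pair $(O,L)$ and a function $f$ on the roots of unity, define a class function on $\Pi$ by
\[
\langle f\rangle_{(O,L)}(\gamma):=\sum_{p\in O,\ \gamma p=p}f(\lambda_p),
\]
where $\lambda_p$ is the eigenvalue of $\gamma$ on $L_p$. Let $\beta(\lambda):=(1-\lambda^{-1})^{-1}$ for $\lambda\neq1$, and $\beta(1):=\frac12$. Writing $\ch$ for the character of a representation, put
\begin{gather*}
\theta(z_\tau):=-\langle\lambda+\beta(\lambda)\rangle_\tau,\qquad
\theta(y_\tau):=-\langle\beta\rangle_\tau,\\
\theta(\kappa_{(O,L,\iota)}):=\ch\Bigl(\bigoplus_{\{p,\iota p\}}L_p\otimes L_{\iota p}\Bigr)-\langle\beta\rangle_{(O,L)}.
\end{gather*}
Extend $\theta$ to Laurent monomials by $\theta(MM')=\theta(M)+\theta(M')$. The following is a form of the Eichler trace formula.

\begin{Lemma}\label{lem-tan}
The character of $\Pi$ on the space $T_C$ of first order deformations of a $\Pi$-curve $(C,A)$ is $\theta(\wt(C))$.
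\end{Lemma}

\begin{proof}
Let $\widetilde C$ be the normalization, and let $\widetilde A$ consist of the marked points and the branches of the nodes. Let $E$ be the tangent bundle of $\widetilde C$ twisted by $-\widetilde A$. Stability gives $H^0(E)=0$, and there is an equivariant exact sequence \cite[Ch.~XI]{acg}
\[
0\to H^1(\widetilde C,E)\to T_C\to\bigoplus_{\text{nodes }\{p,p'\}}T_p\widetilde C\otimes T_{p'}\widetilde C\to0 .
\]
The last term accounts for the first summand of $\theta(\kappa_\nu)$. We claim that
\begin{equation}\label{eq-tr}
\operatorname{tr}\bigl(\gamma\mid H^1(E)\bigr)
=-\int_{(C^\circ)^\gamma}\bigl(\lambda_p+\beta(\lambda_p)\bigr)\,de
-\sum_{p\in\widetilde A^\gamma}\beta(\lambda_p),
\end{equation}
where $\lambda_p$ is the eigenvalue on the tangent line. We check this on each component of $\widetilde C$.

A component moved by $\gamma$ contributes zero to both sides. A pointwise fixed component of genus $h$ with $r$ special points contributes
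\[
3h-3+r=-\tfrac32(2-2h-r)-\tfrac12r
\]
to both sides. On any other invariant component the fixed points are isolated. The holomorphic Lefschetz formula gives
\[
-\operatorname{tr}\bigl(\gamma\mid H^1(E)\bigr)=\sum_{\gamma p=p}\frac{\operatorname{tr}(\gamma\mid E_p)}{1-\lambda_p^{-1}} .
\]
The numerator is $1$ for $p\in\widetilde A$, and $\lambda_p$ otherwise. Since $\lambda\beta(\lambda)=\lambda+\beta(\lambda)$ for $\lambda\neq1$, this proves \eqref{eq-tr}.

Finally, push the integral in \eqref{eq-tr} forward to $C^\circ/\Pi$. With its sign it becomes $\sum_\tau e(C^\circ_\tau/\Pi)\,\theta(z_\tau)(\gamma)$. The sum over $\widetilde A^\gamma$ gives the remaining terms of $\theta(\wt(C))$.
\end{proof}

\subsection{M\"obius inversion over finite groups}

Let $\Pi=G$ be finite. Call a monomial \emph{faithful} if the subgroups $N$ for which $z_{(N,1)}$ has nonzero exponent, conjugates included, have trivial intersection. By stability, this exponent in $\wt(C)$ is negative if $N$ is the pointwise stabilizer of a component, and it is zero otherwise. So $G$ acts faithfully on $C$ exactly when $\wt(C)$ is faithful.

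\begin{Definition}\label{def-b}
The number $b_\cX(G,T)$ is the sum of the coefficients, in the polynomial $F_G(\cX)$ computed by \eqref{eq-Omega} and \eqref{eq-F}, of the faithful monomials $M$ with $\theta(M)=\ch T$.
\end{Definition}

\begin{proof}[Proof of Theorem \ref{thm-B}]
If $C$ has degree $d$, then $C^\circ$ has at most $d$ components. A component of Euler characteristic $-d'$ has at most $42d'\leq42^{d'}$ automorphisms. Hence $|\Aut x|\leq42^d\,d!$ on $\cX$.

By Lemma \ref{lem-tan} and \eqref{eq-fub},
\[
b_\cX(G,T)=\int_\cX\#\{j:G\hookrightarrow\Aut x\ \mid\ j^*T_x\cX\cong T\}.
\]
Each subgroup of $\Aut x$ isomorphic to $G$ is the image of $|\Aut G|$ injections. The right-hand side of the theorem therefore equals
\[
\int_\cX\ \sum_{H\leq G\leq\Aut x}\mu(H,G)\,|H|\,[H,T_x\cX|_H].
\]
For fixed $H$, the sum of $\mu(H,G)$ over $G$ is $1$ if $H=\Aut x$, and $0$ otherwise. What remains is
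\[
\int_\cX|\Aut x|\,[\Aut x,T_x\cX]=\int_X[\Aut x,T_x\cX]\,de=\chi^{\rm iso}(\cX).\qedhere
\]
\end{proof}

\section{Explicit Formulas for $\chi_\Pi(\Mbar_{g,n})$ and $\chi_\Pi(\cM_g)$}\label{sec5}

In this section we first determine the dependence on $n$, and then specialize to abelian groups.

\subsection{Linear recursion relation and its solution}

For a point $C$ of $\Mbar_{g,n}^{\,\Pi}$, let $a:=e\bigl((C^\circ)^\Pi\bigr)$. Among the nodes fixed by $\Pi$, let $k$ count those whose branches are both fixed, and let $j$ count the others. Define
\[
P_{g,n}(t,\kappa,\eta):=\int_{\Mbar_{g,n}^{\,\Pi}}t^a\kappa^k\eta^j .
\]
This is a specialization of $F_\Pi(\Mbar_{g,n})$, and $P_{g,n}(1,1,1)=\chi_\Pi(\Mbar_{g,n})$. For $\Pi=1$ it is $n!$ times the refined orbifold Euler characteristic of \cite{wz}. Let $u=1+y+\cdots$ be the solution of Manin's equation \cite{ma}
\begin{equation}\label{eq-u}
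2(u-1)-u\log u=y .
\end{equation}

\begin{Theorem}\label{thm-lin}
We have
\[
P_{g,n+1}=\Bigl(\frac{\pd}{\pd t}+\frac{\kappa^2}{t}\frac{\pd}{\pd\kappa}+\frac{n\kappa}{t}
+t\frac{\pd}{\pd\eta}\Bigr)P_{g,n}.
\]
For $g\geq2$ it follows that
\[
\sum_{n\geq0}\chi_\Pi(\Mbar_{g,n})\frac{y^n}{n!}
=P_{g,0}\Bigl(u,\ \frac1{1-\log u},\ \frac{1+u^2}2\Bigr).
\]
\end{Theorem}

\begin{proof}
Since $\Mbar_{g,n+1}$ is the universal curve, the fibre of $\Mbar_{g,n+1}^{\,\Pi}\to\Mbar_{g,n}^{\,\Pi}$ over $C$ is the fixed set $C^\Pi$. There are three cases for the new marked point.
\begin{itemize}
\item[1)] It lies in $(C^\circ)^\Pi$, a set of Euler characteristic $a$. Then $a$ drops by one.
\item[2)] It is one of the $n$ marked points or of the $k$ nodes with fixed branches. The new rational component is pointwise fixed, so $(a,k)$ becomes $(a-1,k+1)$.
\item[3)] It is one of the other $j$ fixed nodes. Then $\Pi$ acts on the new rational component through an involution, which exchanges the two new nodes and has one unmarked fixed point. So $(a,j)$ becomes $(a+1,j-1)$.
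\end{itemize}
The recursion follows from \eqref{eq-fub}.

For $g\geq2$, the recursion says that $P=\sum P_{g,n}y^n/n!$ is the unique series in $y$ with constant term $P_{g,0}$ which is killed by the vector field
\[
(1-\kappa y/t)\,\pd_y-\pd_t-\kappa^2t^{-1}\pd_\kappa-t\,\pd_\eta .
\]
This vector field kills the three functions
\[
I=\bigl(\kappa^{-1}+\log t,\ \ t+(t+y)\kappa^{-1},\ \ \eta-t^2/2\bigr).
\]
On $y=0$ they are local coordinates near $(1,1,1)$. Hence $P=P_{g,0}(t',\kappa',\eta')$, where $I(t',\kappa',\eta',0)=I(t,\kappa,\eta,y)$. At $t=\kappa=\eta=1$ this gives the stated substitution.
\end{proof}

For $\Pi=\bZ$, compare the decomposition by stabilization graphs in \cite{co}.

\begin{Corollary}
Fix $g\geq2$ and a finite group $H$. Let $e_n$ be the Euler characteristic of the locus in the coarse space of $\Mbar_{g,n}$ with automorphism group $H$. Then
\[
\sum_n e_n\frac{y^n}{n!}\in\bQ\bigl[u^{\pm1},(1-\log u)^{-1}\bigr].
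\]
\end{Corollary}

\begin{proof}
Adding a fixed marked point does not change the kernel of an action. So the proof of Theorem \ref{thm-lin} applies separately to the faithful actions of each finite group $G$. Only finitely many $G$ act faithfully on a stable unmarked curve of genus $g$. Now use Theorem \ref{thm-B}.
\end{proof}

\subsection{Stringy and chromatic Euler characteristics}

Let $\Pi=\bZ^a\times\bZ_p^b$. For each prime $\ell$ put $r_\ell:=\dim\Pi/\ell\Pi$, and define integers $\mu_\Pi(k)$ by
\[
\sum_{k\geq1}\mu_\Pi(k)k^{-s}=\prod_\ell\prod_{i=0}^{r_\ell-1}(1-\ell^{\,i-s}).
\]
For a finite abelian group $W$, let $N_{h,s}(W,d)$ be the number of $s$-tuples of nonzero elements of $W$ with
\[
w_1+\cdots+w_s=0,\qquad|W|\Bigl(2h-2+s-\sum_i\frac1{\ord w_i}\Bigr)=d .
\]

\begin{Corollary}\label{cor-ab}
For these groups $\Pi$ we have
\[
\sum_{g\geq2}\chi_\Pi(\Mbar_g)z^{2-2g}=\sum_{k\geq1}\frac{\mu_\Pi(k)}k\log Z_\Pi(z^k,0),
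\]
and for $g\geq2$ we have the finite sum
\[
\chi_\Pi(\cM_g)=\sum_{k\mid g-1}\frac{\mu_\Pi(k)}k\sum_{W,h,s}
\frac{|\Epi(\Pi,W)|}{|\Aut W|}\,|W|^{2h-1}\,
N_{h,s}\Bigl(W,\frac{2g-2}k\Bigr)\frac{\chi(\cM_{h,s})}{s!}.
\]
\end{Corollary}

\begin{proof}
A subgroup $\Lambda$ of finite index has profinite completion isomorphic to that of $\Pi$, so $Z_\Lambda=Z_\Pi$. By \cite{ha}, $\mu(\Lambda,\Pi)=\prod_\ell(-1)^{j_\ell}\ell^{j_\ell(j_\ell-1)/2}$ if $\Pi/\Lambda\cong\prod_\ell(\bZ/\ell)^{j_\ell}$, and it is zero otherwise. By the Gaussian binomial theorem, its sum over the subgroups of index $k$ is $\mu_\Pi(k)$. The first formula now follows from Theorem \ref{thm-A}.

For the second, there are $|\Epi(\Pi,W)|/|\Aut W|$ subgroups $N$ with quotient $W$, and the $a_i,b_i$ in \eqref{eq-rel} are unconstrained. Unmarked smooth curves have even degree, so only $k\mid g-1$ occurs.
\end{proof}

The choice $\Pi=\bZ^2$ gives the stringy Euler characteristics. The choice $\Pi=\bZ\times\bZ_p^m$ gives the Euler characteristic of the mapping class group in Morava $K$-theory of height $m$ at $p$:
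\[
\chi_{K(m)}(B\Mod_{g,n})=\chi_{\bZ\times\bZ_p^m}(\cM_{g,n}).
\]
To see this, recall that $\Mod_{g,n}$ has a finite classifying complex for proper actions \cite{mi}. For such a group, \cite[Theorem A]{lps} expresses the left-hand side as the sum of the rational Euler characteristics of the centralizers, over the conjugacy classes of commuting $m$-tuples of elements of $p$-power order. Finite subgroups have contractible fixed sets in Teichm\"uller space. So this sum is $\chi_\bZ\bigl(\cM_{g,n}^{\bZ_p^m}\bigr)$, which is the right-hand side.

\begin{Example}
Let $b_g(W):=\sum_Tb_{\cM_g}(W,T)$, the count of the connected $W$-covers of genus $g$. For abelian $\Pi$,
\[
\chi_\Pi(\cM_g)=\sum_W\frac{|\Epi(\Pi,W)|}{|\Aut W|}\,b_g(W).
\]
The nonzero values for $g=2,4$ are as follows, with $W$ given by its invariant factors.
{\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{c|ccccccccc}
W&1&2&3&4&5&6&8&9&10\\\hline
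b_2&-\frac1{240}&\frac{19}{240}&-\frac1{12}&-\frac18&\frac25&\frac1{12}&\frac14&0&\frac25\\
b_4&-\frac1{1440}&-\frac7{96}&-\frac{61}{180}&\frac7{16}&-\frac{13}{30}&\frac1{12}&-\frac18&\frac13&\frac12
\end{array}
\]
\[
\begin{array}{c|ccccccccc}
W&12&15&16&18&2,2&2,6&2,10&3,3&3,6\\\hline
b_2&0&0&0&0&\frac14&\frac12&0&0&0\\
b_4&\frac12&\frac8{15}&\frac14&\frac13&-\frac1{60}&-\frac13&\frac35&-2&\frac43
\end{array}
\]}
For $\Pi=\bZ$ we recover the ordinary Euler characteristics $1$ and $2$ found in \cite{hz}. For $\Pi=\bZ^2$ we get $\chi_{\bZ^2}(\cM_2)=15$ and $\chi_{\bZ^2}(\cM_4)=58$.
\end{Example}

\section{Non-Vanishing of $\chi(\Mbar_{g,n})$}\label{sec6}

In this section we prove Theorem \ref{thm-C}. We compute
\[
a_{g,n}:=(-12)^g\,g!\,\chi(\Mbar_{g,n})
\]
modulo $4$ in $\bZ_{(2)}$, starting from the formula of Bini and Harer \cite{bh}:
\begin{equation}\label{eq-bh}
\chi(\Mbar_{g,n})=\sum_\Gamma\frac1{|\Aut\Gamma|}\prod_v\chi(\cM_{g_v,n_v}).
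\end{equation}
Here $\Gamma$ runs over the connected stable graphs of genus $g$ with $n$ labelled legs, and $g_v,n_v$ are the genus and valence of a vertex. The values $\chi(\Mbar_{1,2})=\frac12$ and $\chi(\Mbar_2)=\frac{119}{1440}$ (see \cite[\S3]{wz}) satisfy the theorem. We exclude these two cases from now on.

\subsection{Reduction to graphs with at most one loop}

\begin{Lemma}\label{lem-red}
Every graph contributes an element of $\bZ_{(2)}$ to $a_{g,n}$. The contribution is divisible by $4$ unless $b:=\dim H_1(\Gamma)\leq1$ and all $g_v\leq1$.
\end{Lemma}

\begin{proof}
Let $r_h$ be the number of vertices of genus $h\geq1$. The subgroup $A_0\leq\Aut\Gamma$ fixing all these vertices has index dividing $\prod r_h!$.

We claim that $A_0$ acts faithfully on $H_1(\Gamma,\bZ)$. Attach a loop at each vertex of positive genus and at the end of each leg, and let $A_0$ act trivially on the new loops. The new graph is connected and all its valences are at least three. The automorphism group of such a graph acts faithfully on its first homology \cite{zi}, and the claim follows.

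By Minkowski's bound \cite{se}, a finite subgroup of $GL_b(\bZ)$ has order of $2$-adic valuation at most $b+\ord_2b!$. Also $g=b+\sum g_v$, so $g!/(b!\prod r_h!\prod g_v!)$ counts set partitions and is an integer. The contribution of $\Gamma$ thus has valuation at least
\[
b+\sum_v\epsilon_v,\qquad\epsilon_v:=\ord_2\bigl(4^{g_v}g_v!\,\chi(\cM_{g_v,n_v})\bigr).
\]
By \eqref{eq-hz}, $\epsilon_v\geq0$ when $g_v\leq1$. Let $h=g_v\geq2$, and recall that $\ord_2B_{2h}=-1$. If $n_v\geq1$, then $\chi(\cM_{h,n_v})$ is an integer multiple of $B_{2h}/2h$, so $\epsilon_v\geq2h-2\geq2$. If $n_v=0$, then $h=g\geq3$ and $\chi(\cM_h)=B_{2h}/(4h(h-1))$, so $\epsilon_v\geq2h-3\geq3$.
\end{proof}

Among the graphs with all $g_v\leq1$, let $\mathsf T_{g,n}$ and $\mathsf L_{g,n}$ be the total contributions to $a_{g,n}$ of those with $b=0$ and $b=1$. By the lemma,
\begin{equation}\label{eq-mod4}
a_{g,n}\equiv\mathsf T_{g,n}+\mathsf L_{g,n}\pmod4 .
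\end{equation}
Form the series $\mathsf T=\sum\mathsf T_{g,n}\frac{t^gy^n}{g!\,n!}$ over all stable $(g,n)$, and likewise $\mathsf L$. Each unit of genus then carries the factor $-12t$, and the vertices of genus zero and one have the generating series
\[
\Phi(x)=\tfrac12(1+x)^2\log(1+x)-\tfrac12x-\tfrac34x^2+t\log(1+x).
\]
The series $x=y+\pd_y\mathsf T$ counts rooted trees together with the bare leg, so $x=y+\Phi'(x)$. Distinguishing a vertex of genus one gives $\pd_t\mathsf T=\log(1+x)$. Graphs whose cycle has length $r$ contribute $-12t\,\Phi''(x)^r/2r$ to $\mathsf L$. In terms of $U:=1+x$ and $\delta:=1-\log U+tU^{-2}$, these three facts read
\begin{equation}\label{eq-tree}
2(U-1)-U\log U=y+\frac tU,\qquad\pd_t\mathsf T=\log U,\qquad\mathsf L=6t\log\delta .
\end{equation}

\subsection{The trees}

\begin{Lemma}\label{lem-T}
The integer $\mathsf T_{g,n}$ is odd for odd $n$, and is $\equiv2\pmod4$ for even $n$.
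\end{Lemma}

\begin{proof}
By \eqref{eq-u} and \eqref{eq-tree}, $U=u(y+t/U)$. Lagrange inversion gives
\[
\pd_t^k\log U\big|_{t=0}=\pd_y^{k-1}(u^{-k-1}u'),\qquad k\geq1.
\]
Hence, for $g\geq2$,
\[
\mathsf T_{g,n}=\pd_y^{\,g+n-2}(u^{-g}u')\big|_{y=0}.
\]
The same formula holds for $g=1$ and $g=0$, because $\pd_t\mathsf T=\log U$ and $\pd_y\mathsf T=U-1-y$.

Put $\kappa:=u'=(1-\log u)^{-1}$, so that $\kappa'=\kappa^3/u$. Then $\pd_y(u^sf(\kappa))=u^{s-1}(D_sf)(\kappa)$, where
\[
D_s\kappa^j:=s\kappa^{j+1}+j\kappa^{j+2}.
\]
Therefore
\[
\mathsf T_{g,n}=\bigl(D_{3-2g-n}\cdots D_{-g-1}D_{-g}\,\kappa\bigr)\big|_{\kappa=1},
\]
with $g+n-2$ operators whose indices alternate in parity. For odd $j$ we have, modulo $2$,
\begin{gather*}
D_{\rm even}\,\kappa^j\equiv\kappa^{j+2},\qquad
D_{\rm odd}\,\kappa^j\equiv\kappa^{j+1}+\kappa^{j+2},\\
D_{\rm even}(\kappa^{j+1}+\kappa^{j+2})\equiv\kappa^{j+4}.
\end{gather*}
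So after an even index the polynomial is congruent to an odd power of $\kappa$. After an odd index it is congruent to $\kappa^{j+1}+\kappa^{j+2}$ for some odd $j$.

If $n$ is odd, the last index is even or there is no operator. Thus $\mathsf T_{g,n}$ is odd.

Let $n$ be even. We have $\mathsf T_{3,0}=-2$. In all remaining cases there are at least two operators. The last two are $D_{s-1}D_s$ with $s$ even, and they are applied to a polynomial $f$ congruent to $\kappa$ or to $\kappa^{j+1}+\kappa^{j+2}$ with $j$ odd. Now
\[
(D_{s-1}D_s\kappa^i)\big|_{\kappa=1}=s^2+2si+i(i+1)\equiv i(i+1)\pmod4 .
\]
These numbers are even, so only $f$ modulo $2$ matters. The two possibilities give $2$ and $2(j+2)^2$, and both are $\equiv2\pmod4$.
\end{proof}

\subsection{The graphs with one loop}

\begin{Lemma}\label{lem-L}
The number $\mathsf L_{g,n}$ is an even integer. It is divisible by $4$ for even $n$.
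\end{Lemma}

\begin{proof}
We have $\mathsf L_{0,n}=0$, and $\mathsf L_{g,n}=6g\,\pd_t^{g-1}\pd_y^n\log\delta\,|_{t=y=0}$ for $g\geq1$. Differentiating \eqref{eq-tree} gives
\[
dU=\delta^{-1}(dy+U^{-1}dt),\qquad d\delta=U^{-2}dt-(U^{-1}+2tU^{-3})\,dU .
\]
So the ring $\bZ[t,U^{\pm1},\delta^{\pm1}]$ is stable under $\pd_t$ and $\pd_y$, and all derivatives of its elements at the origin are integers. This proves the first claim.

Write $f\equiv f'$ if all derivatives of $f-f'$ at the origin, including the value, are even. Then $U^2\equiv\delta^2\equiv1$, and we obtain
\[
\pd_yU\equiv\delta,\qquad\pd_y\delta\equiv U\delta,\qquad
\pd_y(U\delta)\equiv1+\delta,\qquad\pd_t\delta\equiv1+\delta .
\]
Thus $\pd_y\log\delta\equiv U$ and $\pd_t\log\delta\equiv1+\delta$. It follows that
\[
\pd_y^4\log\delta\equiv1+\delta,\qquad
\pd_t^k\log\delta\equiv1+\delta\ \ (k\geq1),\qquad
\pd_y^2(1+\delta)\equiv1+\delta .
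\]
For even $n$ we have $g\geq2$, or $g=1$ and $n\geq4$. In both cases $\pd_t^{g-1}\pd_y^n\log\delta\equiv1+\delta$, which is even at the origin.
\end{proof}

Theorem \ref{thm-C} follows from \eqref{eq-mod4} and Lemmas \ref{lem-T} and \ref{lem-L}.

\section{Concluding Remarks}

We have shown the following.
\begin{itemize}
\item[1)] The Harer--Zagier numbers, together with the subgroups and characters of finite groups, determine the Euler characteristic of every isotropy stratum of $\Mbar_{g,n}$.
\item[2)] The integral, the recursions and the duality of \cite{wz} are the case $\Pi=1$ of formulas valid for every small group.
\item[3)] The number $\chi(\Mbar_{g,n})$ has an explicit $2$-adic valuation, and so it never vanishes.
\end{itemize}
These results have two limits. The sum in Theorem \ref{thm-B} is finite, but it becomes very long as $g$ grows; for a single invariant $\chi_\Pi$ it is better to use Theorem \ref{thm-A}. Also, the answer for stable curves is an explicit generating series. We have not found a closed expression as short as \eqref{eq-hz}, even for $\Pi=1$.

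\end{document}
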